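# The constant in the Bost–Zhang–Gasbarri inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasbarri proved that the height of a semistable point in a compactified representation of $GL_N$ is at least a multiple of the slope plus a constant. We give two explicit values of this constant for every homogeneous representation. In the first, the loss per unit of degree is best possible. In the second, it is optimal up to an absolute additive constant. For forms of degree $m$ in $N$ variables, we reduce the loss from $m\log\min(m,N)$ to $\frac m2\log\min(m,N)+O(m)$. This follows from a lower bound, independent of $N$, for the Gaussian Mahler measure of a semistable form. We also halve the best known bound comparing Zhang's minima with slopes.

## 1. Introduction

Let $E$ be a hermitian vector bundle of rank $N$ over the ring of integers $\mathcal O_K$ of a number field $K$, and let $\mu(E)$ be its slope. Degrees and heights are normalized to be invariant under field extension.

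A *compactified representation* $T$ is a representation of $GL_{N,\mathcal O_K}$ on a hermitian bundle $W$ whose metrics are $U(N)$-invariant. It defines an associated hermitian bundle $E_T$. We assume that $T$ is homogeneous of degree $a$, meaning that a scalar $t$ acts by $t^a$.

Gasbarri [Ga, Theorem 1], generalizing Bost [Bo] and Zhang [Z3], proved that there is a constant $C=C(T)$ such that
$$h(x)\ \ge\ -a\,\mu(E)+C\qquad\text{for every $SL_N$-semistable vector }x\in E_T. \tag{1}$$
He uses rank one quotients, so his statement is (1) for the dual representation. He also shows that no such bound holds for unstable points.

Call $C$ *admissible* for $T$ if (1) holds for all $E$ and $x$ over all finite extensions of $K$. Put
$$H_n=1+\tfrac12+\dots+\tfrac1n,\qquad c_n=\tfrac12(H_n-1),$$
and let $\gamma$ be Euler's constant.

### Previous results

Gasbarri's constant is defined through generators of the ring of invariants, and is not estimated.

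For the $a$-th tensor power, Maculan [Ma], improving on Chen [Ch], obtained $C=-\frac a{2N}\log N!$ and conjectured $C=0$. The value $0$ follows from Bost's tensor product conjecture, recently proved by Chen and Yuan [CY]. By Lemma 3.2 below, it also follows from Gaudron and Rémond [GR1, Théorème 1.3].

For heights of vectors, these bounds pass to subrepresentations but not to quotients. The basic quotient is the space $S^mE$ of forms, with its quotient norms. There the semistable form $(e_1\cdots e_N)^q$ violates both bounds when $N\ge2$ and $q$ is large.

For forms, symmetrization $S^mE\to E^{\otimes m}$ gives $C=-\log m!$. Ballaÿ [Ba, Theorem 1.8], building on [GR1], compared Zhang's minima $\zeta_i$ with the successive slopes $\mu_i$:
$$\zeta_i(E)+\mu_i(E)\le H_{N-1}. \tag{2}$$
This gives $C=-mH_{N-1}$. So the best constant I know how to extract from the literature is $-m\log\min(m,N)+O(m)$.

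### New results

Let $\chi_-$ and $\chi_+$ be the smallest and largest coordinates occurring in the weights $\chi\in\mathbb Z^N$ of $T$. Define the *width* of $T$ as
$$d=\min(a-N\chi_-,\ N\chi_+-a).$$
If $T$ or its dual is polynomial, then $d\le |a|$.

Let $\zeta(T)$ be the infimum of the heights of nonzero vectors of $W_{\overline{\mathbb Q}}$. Let $\eta(T)$ be the same infimum over highest weight vectors. Then $\eta(T)\ge\zeta(T)\ge-\mu_{\max}(W)$. For irreducible $T$, the number $\eta(T)$ is the height of the highest weight line.

**Theorem 1.** *Let $T$ be a homogeneous compactified representation of width $d$.*

*(a) The constant $\zeta(T)-d\,c_N$ is admissible.*

*(b) The constant $\eta(T)-\frac d2\log(10N)$ is admissible.*

*(c) Let $N\ge2$. As statements about all $K$ and $T$, (a) becomes false if $c_N$ is replaced by any smaller number, and (b) becomes false if $10$ is replaced by any number less than $1$.*

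View $f\in S^mE$ as a polynomial on $E^\vee$. At an archimedean place put
$$\|f\|_{\sup}=\max_{\|y\|=1}|f(y)|,\qquad M(f)=\exp\mathbb E\log|f(Y)|.$$
Here $Y$ is a standard complex Gaussian vector, with $\mathbb E|Y_i|^2=1$. Using these in place of the hermitian norms defines heights $h_{\sup}$ and $h_M$.

**Theorem 2.** *Let $\delta=\log\pi+\frac{1+\gamma}2<\log7$. Every semistable $f\in S^mE$ satisfies*
$$h_{\sup}(f)\ge-m\mu(E)-\tfrac m2\log(10N),\qquad h_M(f)\ge-m\mu(E)-m\delta .$$
*Consequently $-\frac m2\log\min(10N,49m)$ is admissible for $S^m$. On the other hand, every admissible constant is*

- *at most $-\frac m2\log(N/e)$ if $N\mid m$;*
- *at most $-\frac m2\log(m/e)+\frac12\log N$ if $m\mid N$ and $m\ge2$.*

For example, if $f$ is a semistable form with integer coefficients and $g\in SL_N(\mathbb C)$, then $M(f\circ g)\ge7^{-m}$, whatever the number of variables.

**Corollary 3.** *Let $N\ge2$, and let $X$ be a semistable hypersurface in the space of lines of $E^\vee$. Its height with respect to the Fubini–Study metric on $\mathcal O(1)$ satisfies*
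$$\frac{h(X)}{(N-1)\deg X}-\mu(E)\ \ge\ c_{N-1}-\frac{1.65}{N-1}.$$
*For the union of the coordinate hyperplanes in the trivial bundle, the left side equals $c_{N-1}$.*

This determines the best constant in the Bost–Zhang inequality for hypersurfaces up to $O(1/N)$. Zhang had conjectured positivity of the left side for semistable cycles; see [Z3], [Fe] and [RS].

**Corollary 4.** *Every hermitian bundle $E$ of rank $N$ satisfies*
$$\zeta_i(E)+\mu_i(E)\le\tfrac12\log(10N),\qquad \mu_{\max}(S^mE)\le m\Big(\mu_{\max}(E)+\tfrac12\log(10N)\Big).$$

This improves (2) for $N\ge5$. It is optimal up to $\frac12\log10$, because the trivial bundle has $\zeta_N=\frac12\log N$.

The numbers $10$ and $7$ are not claimed to be optimal. For an individual representation, better constants than those of Theorem 1 may exist.

### Method and credit

We take an almost extremal form and deform the bundle until the form has large degree along every subspace of one summand. A lemma from differential algebra then shows that the directions of small degree form a variety of small dimension. In every other direction, differentiating the form and using extremality shows that the direction has large height. Zhang's theorem on successive minima limits how large these heights can be.

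Passing to graded objects follows Ramanan–Ramanathan [RR] and Chen [Ch]. Deforming to the boundary of the semistable locus is an idea I take from Regev and Stephens-Davidowitz [RSD]. The differential lemma is classical; see [Ka, Chapter I].

## 2. Conventions and quoted results

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\mathbb Q_v$, and put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. A hermitian bundle has a norm on $E\otimes\mathbb C_v$ for every $v$. We set
$$h(x)=\sum_vn_v\log\|x\|_v,\qquad \deg E=-h(e_1\wedge\dots\wedge e_N),\qquad \mu(E)=\frac{\deg E}N,$$
where $(e_i)$ is any basis. We enlarge $K$ whenever convenient.

A basis identifies $E_K$ with $K^N$. The norms then take the form $\|e\|_v=|g_ve|_v$, where $g_v\in GL_N(K_v)$ and $|\cdot|_v$ is the standard norm. In these terms $E_T$ is $W_K$ with the norms $\|T(g_v)x\|_{W,v}$.

In orthonormal coordinates, the norm on $S^mE$ at a finite place is the largest absolute value of a coefficient. At an infinite place the monomials are orthogonal, with $\|e^\alpha\|^2=\alpha!/m!$. Thus
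$$\|f\|_{\sup}\le\|f\|,\qquad M(f)^2\le\mathbb E|f(Y)|^2=m!\,\|f\|^2. \tag{3}$$

We use the following standard facts about slopes (see [BC, §1]):

- Only finitely many subspaces of $E_K$ have degree above a given bound.
- The Harder–Narasimhan filtration exists and commutes with field extension.
- We have $\mu_{\max}(E^\vee)=-\mu_{\min}(E)$.
- The maximal slope of an orthogonal sum is the largest maximal slope of a summand.

For a bundle $V$ of rank $n$, Zhang's minimum $\zeta_r(V)$ is the infimum of those $t$ for which the vectors of $V_{\overline{\mathbb Q}}$ of height at most $t$ have Zariski closure of dimension at least $r$. We quote three results.

**(Z)** ([Z1, Theorem 5.2], [Z2, Theorem 1.10]; see also [GR1, Théorème 3.1].) For semipositive metrics on $\mathcal O(1)$, the sum of the $n$ minima is at most the height of the projective space of lines in $V$. For the Fubini–Study metrics this height is $nc_n-\deg V$, so
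$$\sum_{r=1}^n\zeta_r(V)\le nc_n-\deg V .$$

**(B)** ([Ba, Theorem 1.6].) We have
$$\zeta_N(E^\vee)=\lim_{m\to\infty}\frac{\mu_{\max}(S^mE)}m,\qquad \zeta_1(E^\vee)=\lim_{m\to\infty}\frac{\mu_{\min}(S^mE)}m .$$

**(GR)** We have $\zeta_1(E\otimes F)\ge\zeta_1(E)-\mu_{\max}(F)$ [GR1, Théorème 1.3]. The supremum of $\zeta_1(E)+\mu(E)$ over all bundles of rank $N$ over all number fields equals $c_N$. This is the computation of the Hermite constants of $\overline{\mathbb Q}$ in [GR2].

Result (GR) is used only for Theorem 1(c) and Remark 5.2.

## 3. Degenerations and the proof of Theorem 1(a)

All the local sizes we use, including $\|\cdot\|_{\sup}$ and $M$, are invariant under isometries of $E\otimes\mathbb C_v$. They also satisfy a *maximum principle*: if $x_\tau$ is polynomial in $\tau\in\mathbb C_v$, then
$$\|x_\tau\|\le\sup_{|\sigma|_v=1}\|x_\sigma\|\qquad\text{for }|\tau|_v\le1 .$$
For norms this is standard. For $M$, apply the Poisson inequality to the subharmonic function $\tau\mapsto\log|f_\tau(y)|$ and integrate over $y$.

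The next two lemmas therefore hold for $h$, and also for $h_{\sup}$ and $h_M$ when $T=S^m$.

Let $0=E^0\subset\dots\subset E^s=E$ be a filtration by saturated subbundles. Put $F_i=E^i/E^{i-1}$, and let $\operatorname{gr}E$ be the orthogonal sum of the $F_i$. A splitting over $K$ identifies the vector spaces underlying $E_T$ and $(\operatorname{gr}E)_T$. The torus that scales the $F_i$ then decomposes a vector as $x=\sum_{\mathbf m\in\mathbb Z^s}x_{\mathbf m}$.

**Lemma 3.1.** *Let $x\ne0$, and let $w_1>\dots>w_s$ be real numbers. Among the $\mathbf m$ with $x_{\mathbf m}\ne0$, there is one that minimizes $w\cdot\mathbf m$ and satisfies $h_{\operatorname{gr}E}(x_{\mathbf m})\le h_E(x)$.*

*Proof.* After perturbing and rescaling $w$, we may assume that it is integral and has a unique minimizer $\mathbf m$, which is also a minimizer for the original $w$.

At a place $v$, choose an isometric splitting of the filtration. It differs from the global splitting by an automorphism $u$ with $(u-1)F_i\subset\bigoplus_{j<i}F_j$, and $\|x\|_{E,v}=\|ux\|_{\operatorname{gr}E,v}$.

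Let $\lambda(\tau)$ act on $F_i$ by $\tau^{w_i}$. Then $\lambda(\tau)u\lambda(\tau)^{-1}\to1$ as $\tau\to0$. Hence
$$x_\tau=\tau^{-w\cdot\mathbf m}\lambda(\tau)ux$$
is polynomial in $\tau$, with value $x_{\mathbf m}$ at $0$. For $|\tau|_v=1$ its size is that of $ux$. The maximum principle gives $\|x_{\mathbf m}\|_{\operatorname{gr}E,v}\le\|x\|_{E,v}$. ∎

**Lemma 3.2.** *Let $x\in E_T$ be semistable. There are a semistable bundle $E_0$ of rank $N$ and degree $0$, and a nonzero $x_0\in(E_0)_T$, such that $h(x)\ge-a\mu(E)+h(x_0)$.*

*Proof.* Apply Lemma 3.1 to the Harder–Narasimhan filtration, with $w_i=\mu(F_i)$.

The automorphism acting on $F_i$ by $e^{-t(w_i-\mu(E))}$ has determinant $1$. It multiplies $x_{\mathbf m}$ by $e^{-t(w\cdot\mathbf m-a\mu(E))}$. Since $0$ is not in the orbit closure of $x$, the minimizer satisfies $w\cdot\mathbf m\le a\mu(E)$.

Multiply the archimedean norms of $F_i$ by $e^{w_i}$. This turns $\operatorname{gr}E$ into a semistable bundle $E_0$ of degree $0$. It adds $w\cdot\mathbf m$ to the height of $x_0=x_{\mathbf m}$. ∎

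**Lemma 3.3.** *Suppose $\mu_{\max}(E)\le0$, and let $\varepsilon>0$. Over a finite extension, $E$ has a full flag whose graded lines satisfy $\deg L_i\le c_N+\varepsilon$.*

*Proof.* Since $\deg E^\vee\ge0$, (Z) gives $p\in E^\vee$ with $h(p)\le c_N+\varepsilon$. The line $E/\ker p$ has degree $h(p)$. We have $\mu_{\max}(\ker p)\le0$, and $c_n$ increases with $n$, so we conclude by induction. ∎

Replacing $T(g)$ by $T({}^tg^{-1})$ and $E$ by $E^\vee$ leaves $E_T$, $a\mu(E)$ and $\zeta(T)$ unchanged. It also leaves $\eta(T)$ unchanged, because a permutation matrix exchanges highest and lowest weight vectors isometrically. It swaps the two terms in the definition of $d$. In proving Theorem 1(a) and (b), we may therefore assume
$$d=a-N\chi_- .$$

**Proof of Theorem 1(a).** By Lemma 3.2, it suffices to bound $h(x)$ for every nonzero $x\in E_T$ when $E$ is semistable of degree $0$.

Apply Lemma 3.1 to the flag of Lemma 3.3. We obtain a weight $\chi$ and a nonzero vector $y\in W_{\overline{\mathbb Q}}$ of weight $\chi$ such that
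$$h(x)\ge h(y)-\sum_i\chi_i\deg L_i .$$
Since $\sum_i\deg L_i=0$, the last sum equals $\sum_i(\chi_i-\chi_-)\deg L_i$. This is at most $d(c_N+\varepsilon)$. Let $\varepsilon\to0$. ∎

## 4. Almost extremal forms

Let $f\neq0$ be a polynomial on a vector space $V$ over $\overline{\mathbb Q}$. For $p\in V$, let $\deg_pf$ be the degree of $f(y+tp)$ in $t$. Equivalently, it is the largest $k$ with $\partial_p^kf\ne0$. For a subspace $U\subset V$, put $\deg_Uf=\max_{u\in U}\deg_uf$. This is the total degree of $f$ in the directions of $U$.

**Lemma 4.1.** *Let $Z\subset V$ be an irreducible subvariety on which $\deg_pf\le k$. If $U$ is the tangent space of $Z$ at a smooth point, then $\deg_Uf\le2k$.*

*Proof.* Let $A$ be the quotient of the ring $\operatorname{Sym}V$ of differential operators with constant coefficients by the annihilator of $f$. Given $u\in U$, choose a formal arc $p(t)$ in $Z$ with $p'(0)=u$. Then $p^{k+1}=0$ in $A[[t]]$. We claim that
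$$p^{k+1-j}(p')^{2j-1}=0\qquad(1\le j\le k+1).$$
For $j=1$, differentiate $p^{k+1}=0$. If the claim holds for some $j\le k$, differentiate it and multiply by $p'$:
$$(k+1-j)\,p^{k-j}(p')^{2j+1}+(2j-1)\,p^{k+1-j}(p')^{2j-1}p''=0 .$$
The second term vanishes, which gives the claim for $j+1$.

Taking $j=k+1$ and $t=0$ gives $\partial_u^{2k+1}f=0$. ∎

Fix $N$, and let $h_*$ denote $h_{\sup}$ or $h_M$. Define
$$\theta_*=\sup\frac{-h_*(f)}{m}.$$
The supremum is over all number fields, all $E$ of rank $N$ with $\mu_{\max}(E)\le0$, all $m\ge1$, and all nonzero $f\in S^mE$.

This supremum is finite. Indeed, Lemmas 3.1 and 3.3 degenerate $f$ to a monomial in lines of degree at most $c_N+1$. A monomial of degree $m$ in orthonormal variables has sup norm at least $N^{-m/2}$ and has $M=e^{-\gamma m/2}$.

**Proposition 4.2.** *For every $\varepsilon>0$ there are an orthogonal sum $E=E_1\oplus E'$ of rank $N$ and a nonzero form $f\in S^mE$, with $m\ge1$ and $n=\operatorname{rk}E_1\ge1$, such that:*

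1. *$\mu_{\max}(E)\le0$, $\deg E_1=0$ and $h_*(f)\le-m(\theta_*-\varepsilon)$;*
2. *$f$ is homogeneous of degree $m_1\ge mn/N$ in the variables of $E_1$;*
3. *for $1\le r\le n$, the set*
$$Z_r=\Big\{p\in (E_1^\vee)_{\overline{\mathbb Q}}:\ \deg_pf<\frac{rm_1}{2n}\Big\}$$
*is Zariski closed of dimension less than $r$.*

*Proof.* Call a *configuration* an orthogonal sum $E=E_1\oplus\dots\oplus E_s$ of nonzero bundles of total rank $N$, over some number field, together with a nonzero form $f$ of degree $m\ge1$, subject to three conditions:

- $\mu_{\max}(E)\le0$;
- $f$ is homogeneous in the variables of each $E_i$;
- $h_*(f)\le-m(\theta_*-\varepsilon)$.

Configurations with $s=1$ exist. Choose one with $s$ maximal.

*Step 1. In a configuration with $s$ maximal, no $E_i$ has a proper nonzero subspace $F$ of degree $0$.* Otherwise $F$ and $E_i/F$ would both have maximal slope at most $0$. Lemma 3.1 would then give a configuration with $E_i$ replaced by $F\oplus E_i/F$, contradicting maximality.

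*Step 2. Normalization.* The partial degrees of $f$ add up to $m$. We can therefore number the summands so that assertion 2 holds.

Multiply the archimedean norms of $E_1$ by $e^{\mu_{\max}(E_1)}\le1$. This does not increase $h_*(f)$, and it makes $\mu_{\max}(E_1)=0$. By Step 1, $\deg E_1=0$. This proves assertion 1.

*Step 3. Every subspace $U\subset (E_1^\vee)_{\overline{\mathbb Q}}$ satisfies*
$$\deg_Uf\ge\frac{m_1}n\dim U. \tag{4}$$
Suppose this fails for a subspace $U$ of dimension $r$. Then $0<r<n$. Enlarge $K$ so that $U$ is defined over it, and let $F\subset E_1$ be the annihilator of $U$.

For $t\ge0$, change the norm of $E_1$ at each archimedean place as follows. Multiply it by $e^{-tr}$ on $F$, and by $e^{t(n-r)}$ on the orthogonal complement of $F$. The degree of $E_1$ remains $0$.

At such a place write $f=\sum_jf_j$, where $f_j$ has degree $j$ in the variables of that complement. Only $j\le\deg_Uf<m_1r/n$ occur. In orthonormal coordinates for the new norm, $f$ becomes
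$$\sum_j\tau^{m_1r-jn}f_j,\qquad\tau=e^{-t}.$$
This is polynomial in $\tau$, and for $|\tau|=1$ it is a unitary transform of $f$. By the maximum principle, $h_*(f)$ has not increased.

Let $\nu(t)$ be the largest slope of a proper nonzero subspace of $E_1$ for the new norms. It is attained, and it is a Lipschitz function of $t$. We have $\nu(0)\le0$, and $\nu(t)\to\infty$ because of $F$. At a value of $t$ with $\nu(t)=0$ we obtain a configuration that contradicts Step 1. This proves (4).

*Step 4. The dimension bound.* Let $k\ge0$ be the largest integer less than $rm_1/(2n)$. Then $Z_r$ is defined by the equation $\partial_p^{k+1}f=0$, so it is closed. By (4) and Lemma 4.1, each of its components has dimension at most $2kn/m_1<r$. ∎

Keep the data of Proposition 4.2. For $p\in (E_1^\vee)_{\overline{\mathbb Q}}\setminus Z_r$, put
$$k=\deg_pf\ \ge\ \frac{rm_1}{2n}\ \ge\ \frac{rm}{2N},\qquad g=\frac{\partial_p^kf}{k!}\in S^{m-k}E\setminus\{0\}. \tag{5}$$
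By definition of $\theta_*$ we have $h_*(g)\ge-(m-k)\theta_*$. When $k=m$, this is the product formula. Therefore
$$h_*(g)-h_*(f)\ \ge\ k\theta_*-m\varepsilon\ \ge\ k(\theta_*-2N\varepsilon). \tag{6}$$
Since $g$ is the coefficient of $t^k$ in $f(y+tp)$, every finite place satisfies
$$\|g\|_v\le\|f\|_v\|p\|_v^k. \tag{7}$$
It remains to estimate $g$ at the archimedean places.

## 5. The sup norm

**Proposition 5.1.** *We have $\theta_{\sup}\le\frac12\log(2e^{1+\gamma}N)<\frac12\log(10N)$.*

*Proof.* In the situation of (5), we claim that at an archimedean place
$$\|g\|_{\sup}\le\Big(\frac{em}k\Big)^{k/2}\|f\|_{\sup}\|p\|^k. \tag{8}$$
We may assume $\|p\|=1$. If $k=m$, then $g=f(p)$ and (8) is clear.

Suppose $k<m$. Since $\partial_pg=0$, the sup norm of $g$ is attained at a unit vector $y\perp p$. Put $\alpha=\sqrt{1-k/m}$ and $\beta=\sqrt{k/m}$. The coefficient of $\tau^k$ in $f(\alpha y+\beta\tau p)$ is $\alpha^{m-k}\beta^kg(y)$. By Cauchy's inequality its modulus is at most $\|f\|_{\sup}$. Since $\alpha^{-(m-k)}\le e^{k/2}$, this proves (8).

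Combining (5)–(8), every $p\notin Z_r$ satisfies
$$h(p)\ge\theta_{\sup}-2N\varepsilon-\tfrac12\log\frac{2eN}r .$$
As $\dim Z_r<r$, the right side is a lower bound for $\zeta_r(E_1^\vee)$. Average over $r$ and apply (Z) to $E_1^\vee$, which has degree $0$:
$$\theta_{\sup}-2N\varepsilon\le\tfrac12\log(2N)+\tfrac12\Big(H_n-\frac{\log n!}n\Big).$$
We have $H_n\le\log n+\gamma+\frac1{2n}$ and $\log n!\ge n\log n-n+1$. So the last bracket is at most $1+\gamma$. Let $\varepsilon\to0$, and note that $2e^{1+\gamma}<9.7$. ∎

Write $\theta=\frac12\log(10N)$ for the rest of this section.

**Proof of Corollary 4.** Rescale so that $\mu_{\max}(E)=0$. By (3), $\zeta_1(S^mE)\ge-m\theta_{\sup}$. Applying (Z) to a subbundle of maximal slope gives
$$\mu_{\max}(S^mE)\le m\theta_{\sup}+O(\log m).$$
By (B), $\zeta_N(E^\vee)\le\theta_{\sup}<\theta$. Undoing the rescaling, we obtain for every $E$:
$$\text{the vectors of height at most }\mu_{\max}(E)+\theta\text{ are Zariski dense in }E^\vee. \tag{9}$$

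Let $F\subset E$ be the first step of the Harder–Narasimhan filtration that has rank at least $i$. Then $\mu_{\max}(F^\vee)=-\mu_i(E)$. Applying (9) to $F^\vee$ gives $\zeta_i(E)\le-\mu_i(E)+\theta$.

Now let $U\subset S^mE$ have rank $r$. Choose $p_1,\dots,p_r$ as in (9) such that the evaluations at the $p_j$ form a basis of $U^\vee$. Evaluation at $p_j$ has norm at most $\|p_j\|_v^m$ at each place. Hadamard's inequality gives
$$\deg U\le m\sum_jh(p_j)\le rm(\mu_{\max}(E)+\theta).\qquad∎$$

**Proof of Theorem 1(b).** By Lemma 3.2, assume that $E$ is semistable of degree $0$, and let $x\in E_T$ be any nonzero vector. Use the coordinates of §2. Then $x\in W_{\overline{\mathbb Q}}$, and $E^\vee$ consists of row vectors with norms $\|p\|_v=|pg_v^{-1}|_v$.

Let $R$ be the subrepresentation generated by $x$, and let $\lambda$ be its lexicographically largest weight. The nonzero elements of $R_\lambda$ are highest weight vectors.

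The $\lambda$-component $y=(T(g)x)_\lambda$ is a regular function of $g\in GL_N$ that is not identically zero. By (9), we can choose $g$ so that $y\ne0$ and the rows $p_1,\dots,p_N$ of $g$ have height at most $\theta$.

At each place take an Iwasawa decomposition $gg_v^{-1}=b_vk_v$, with $b_v$ lower triangular and $k_v$ an isometry. The diagonal entries $b_{v,i}$ of $b_v$ satisfy
$$|b_{v,i}|_v\le\|p_i\|_v,\qquad\sum_vn_v\sum_i\log|b_{v,i}|_v=\deg E=0 .$$
A lower triangular unipotent matrix does not change the $\lambda$-component of a vector of $R$. Projection onto a weight space does not increase norms. Hence
$$\|y\|_{W,v}\le\|x\|_v\prod_i|b_{v,i}|_v^{\lambda_i}.$$
Summing logarithms over all places gives
$$\eta(T)\le h(y)\le h(x)+\sum_i(\lambda_i-\chi_-)h(p_i)\le h(x)+d\theta .\qquad∎$$

**Remark 5.2.** The proofs of (a) and (b) bound $\zeta_1(E_T)$ from below for semistable $E$ of degree $0$. By (GR), tensoring with $E$ or $E^\vee$ cannot lower this minimum. So both constants remain admissible after tensoring $T$ with any number of copies of the standard representation and its dual. For trivial $T$, this recovers $C=0$ for tensor powers.

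## 6. The Gaussian Mahler measure

We need (Z) for metrics that are not hermitian. Let $V$ be a hermitian bundle of rank $n$. For each archimedean $v$, let $\phi_v$ be a continuous plurisubharmonic function on $(V\otimes\mathbb C_v)\setminus\{0\}$ such that
$$\phi_v(tp)=\phi_v(p)+\log|t| .$$
If $v$ is real, assume also that $\phi_v$ is invariant under conjugation. Replacing $\log\|p\|_v$ by $\phi_v(p)$ defines a height $h_\phi$ and minima $\zeta_r(V,\phi)$.

**Lemma 6.1.** *Suppose $\deg V=0$. Let $P$ denote a standard Gaussian vector of $V\otimes\mathbb C_v$. Then*
$$\frac1n\sum_{r=1}^n\zeta_r(V,\phi)\le\frac12\Big(\gamma-1+\frac1n\Big)+\sum_{v\mid\infty}n_v\,\mathbb E\,\phi_v(P).$$

*Proof.* Convolution over $U(n)$ approximates $\phi_v$ uniformly by smooth functions of the same kind. So we may assume that $\phi_v$ is smooth.

Put $u_v=\phi_v-\log\|\cdot\|_v$, a function on projective space. Let $\omega$ be the Fubini–Study form of total volume $1$. Let $\omega_v=\omega+dd^cu_v\ge0$ be the curvature of the new metric.

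By the change of metric formula, the height of projective space for the new metrics is
$$nc_n+\sum_{v\mid\infty}n_v\sum_{j=0}^{n-1}I_{v,j},\qquad I_{v,j}=\int u_v\,\omega_v^j\wedge\omega^{n-1-j}.$$
Stokes' formula gives
$$I_{v,j+1}-I_{v,j}=-\int du_v\wedge d^cu_v\wedge\omega_v^j\wedge\omega^{n-2-j}\le0 .$$
Since $\mathbb E\log\|P\|=\frac12(H_{n-1}-\gamma)$, it follows that
$$I_{v,j}\le I_{v,0}=\mathbb E\,\phi_v(P)-\tfrac12(H_{n-1}-\gamma).$$
Now apply (Z). ∎

**Proposition 6.2.** *For every $N$, we have $\theta_M\le\delta=\log\pi+\frac{1+\gamma}2$.*

*Proof.* Take the data of Proposition 4.2 for $h_M$, and put $V=E_1^\vee$. Fix an archimedean place $v$. For $p\in V\otimes\mathbb C_v$ and $y$ with $f(y)\ne0$, write
$$f(y+tp)=f(y)\prod_{i=1}^{m_1}(1+t\alpha_i),\qquad A(y,p)=\frac1{m_1}\sum_i|\alpha_i| .$$
Some of the $\alpha_i$ may be zero. Define
$$\phi_v(p)=\mathbb E\log\big(A(Y,p)+\varepsilon\|p\|\big).$$

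*The function $\phi_v$ satisfies the hypotheses of Lemma 6.1.* Homogeneity and invariance under conjugation are clear.

For fixed $y$, the $-\alpha_i$ are the roots of a monic polynomial whose coefficients are polynomials in $p$. So $A(y,\cdot)$ is continuous. On any complex line, the $\alpha_i$ are locally holomorphic outside a finite set. Hence $\log(A(y,p)+\varepsilon\|p\|)$ is plurisubharmonic in $p$.

For $\|p\|=1$, Cauchy's bound for roots gives
$$\varepsilon\le A(y,p)+\varepsilon\le 1+\varepsilon+C_f\,\frac{(1+\|y\|)^m}{|f(y)|},$$
with $C_f$ independent of $y$ and $p$. The logarithm of the right side is integrable for the Gaussian measure. By dominated convergence and Fubini's theorem, $\phi_v$ is continuous and plurisubharmonic.

*The mean of $\phi_v$.* Write $Y=(Y_1,Y')$ according to $E=E_1\oplus E'$. Let $P$ be an independent copy of $Y_1$. The random binary form
$$f(sY_1+tP,\ Y')=f(Y)\prod_{i=1}^{m_1}(s+t\alpha_i)$$
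has a $U(2)$-invariant law. A uniformly chosen root is therefore uniformly distributed on $\mathbb P^1(\mathbb C)$. This means that $\Pr(|\alpha|>u)=1/(1+u^2)$, so $\mathbb E A(Y,P)=\pi/2$. By Jensen's inequality,
$$\mathbb E\,\phi_v(P)\le\log\Big(\frac\pi2+\varepsilon\sqrt N\Big). \tag{10}$$

*The derivative estimate.* Let $p$, $k$ and $g$ be as in (5). For almost every $y$, exactly $k$ of the $\alpha_i$ are nonzero, and their product is $g(y)/f(y)$. The inequality of arithmetic and geometric means gives
$$|g(y)|\le|f(y)|\Big(\frac{m_1}kA(y,p)\Big)^k .$$
Since $m_1/k\le2n/r$, it follows that
$$\log M(g)\le\log M(f)+k\log\frac{2n}r+k\,\phi_v(p).$$

*Conclusion.* Combine this with (6) and (7). Every $p\notin Z_r$ satisfies
$$h_\phi(p)\ge\theta_M-2N\varepsilon-\log\frac{2n}r .$$
The right side is therefore a lower bound for $\zeta_r(V,\phi)$. We have
$$\frac1n\sum_{r=1}^n\log\frac{2n}r\le\log2+1-\frac1n .$$
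Lemma 6.1 and (10) now give
$$\theta_M-2N\varepsilon\le\log2+1+\frac{\gamma-1}2+\log\Big(\frac\pi2+\varepsilon\sqrt N\Big).$$
Let $\varepsilon\to0$. ∎

**Proof of the lower bounds in Theorem 2.** The bounds for $h_{\sup}$ and $h_M$ follow from Lemma 3.2 and Propositions 5.1 and 6.2. The admissible constant then follows from (3) and $m!\le m^m$. ∎

**Proof of Corollary 3.** Let $f\in S^mE$ define $X$. The induction formula for heights [BGS, §3.2] gives
$$h(X)=m(Nc_N+\deg E)+\sum_{v\nmid\infty}n_v\log\|f\|_v+\sum_{v\mid\infty}n_v\int_{\|y\|_v=1}\log|f(y)|\,dy,$$
where $dy$ is the invariant probability measure. Each integral equals $\log M(f)-\frac m2(H_{N-1}-\gamma)$. Also $Nc_N-\frac12H_{N-1}=(N-1)c_{N-1}$. Hence
$$\frac{h(X)}m=(N-1)c_{N-1}+N\mu(E)+\frac\gamma2+\frac{h_M(f)}m .$$
Apply Theorem 2, noting that $\delta-\frac\gamma2=\log\pi+\frac12<1.65$.

For $f=e_1\cdots e_N$ in the trivial bundle we have $h_M(f)=-N\gamma/2$. This gives the last assertion. ∎

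## 7. Optimality

### Forms

Let $E$ be trivial, with orthonormal basis $(e_i)$. If the first partial derivatives of a nonzero form are orthogonal and have equal norms, then its moment map for $SU(N)$ vanishes. Such a form is semistable by the Kempf–Ness theorem. This applies to both examples below.

If $m=qN$, take $f=(e_1\cdots e_N)^q$. Then
$$h(f)=-\tfrac12\log\frac{m!}{(q!)^N}\le-\frac m2\log\frac Ne .$$

If $N=qm$ and $m\ge2$, take $f=\sum_{j=0}^{q-1}e_{jm+1}\cdots e_{jm+m}$. Then
$$h(f)=\tfrac12\log\frac q{m!}\le\tfrac12\log N-\frac m2\log\frac me .$$
This completes the proof of Theorem 2.

In the first example, $h(f)/m\to-\frac12\log N$ as $q\to\infty$. For $N\ge2$, the representation $S^m$ has width $m$ and $\eta(S^m)=0$. This proves the assertion of Theorem 1(c) about (b).

### The coefficient $c_N$

Fix $N\ge2$ and $\varepsilon>0$. By (GR), there is a bundle $E$ of rank $N$ and degree $0$ with $\zeta_1(E^\vee)\ge c_N-\varepsilon$. After extending $K$, we may assume that its underlying module is free.

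Write $\Gamma^j$ for symmetric tensors, so that $\Gamma^jE^\vee=(S^jE)^\vee$ isometrically. Put
$$W=\Gamma^d\operatorname{Hom}(E,\mathcal O_K^N)\ \cong\bigoplus_{\chi\in\mathbb N^N,\ |\chi|=d}\ \bigotimes_{i=1}^N\Gamma^{\chi_i}E^\vee .$$
If $g$ has rows $g_i$, this isomorphism sends $g^{\otimes d}$ to $(\bigotimes_ig_i^{\otimes\chi_i})_\chi$. The group $GL_N$ acts through $\mathcal O_K^N$. This representation $T$ has degree $d$ and width $d$. Its rank $D$ is polynomial in $d$.

Let $|\cdot|$ be the orthogonal sum of the tensor norms on the right side. Compactify $T$ by setting, at each archimedean place,
$$\|w\|^2=\int_{U(N)}|kw|^2\,dk .$$
Write $|w|^2=\langle Bw,w\rangle$ with respect to this invariant inner product. The conjugates of the positive operator $B$ by $U(N)$ average to the identity. So $\operatorname{tr}B=D$, and $|w|^2\le D\|w\|^2$.

Using the tensor inequality in (GR), and then (B), we obtain
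$$\zeta(T)\ge\min_\chi\sum_i\mu_{\min}(S^{\chi_i}E)-\tfrac12\log D\ge d(c_N-2\varepsilon)-O(\log d).$$

Now consider $x=\mathrm{id}_E^{\otimes d}\in E_T=\Gamma^d\operatorname{End}E$. It is semistable, because its orbit consists of the tensors $g^{\otimes d}$ with $\det g=1$.

In an orthonormal basis at a place $v$, the vector $x$ becomes $g^{\otimes d}$ with $g$ an isometry. Its norm is therefore $1$ at finite places. At infinite places, the square of its norm is the number of weights $\chi$, which is at most $D$. Thus $h(x)\le\frac12\log D$.

For large $d$ it follows that
$$h(x)<\zeta(T)-d(c_N-3\varepsilon).$$
Since $\mu(E)=0$, the constant $\zeta(T)-d(c_N-3\varepsilon)$ is not admissible. This completes the proof of Theorem 1(c). ∎
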